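\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\ot}{\otimes}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Rep{\operatorname{Rep}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
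\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title{Braided Hopf algebras with a semisimple bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complex braided Hopf algebra of dimension $n$, with an arbitrary rigid braiding. We show that $R$ is realizable over a Hopf algebra $H$ with $R\#H$ semisimple if and only if the regular character of $R$ is an integral. In this case $R$ generates a fusion category, of dimension dividing $(n-1)!$, in each of its realizations. The condition holds whenever $R$ is commutative and semisimple, or cocommutative and cosemisimple. As a consequence, there are only finitely many semisimple Yetter-Drinfeld Hopf algebras of each dimension over all semisimple Hopf algebras together.
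\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complex braided Hopf algebra of finite dimension $n$, in the sense of Takeuchi \cite{T2}. Thus $R$ comes with an invertible solution $c$ of the braid equation, which commutes with the structure maps and replaces the flip in the bialgebra axiom; no ambient category is given. If $c$ is rigid, then $R$ is \emph{realizable} over some Hopf algebra $H$: it is a Hopf algebra in the category $\yd H$ of Yetter-Drinfeld modules, and $c$ is the braiding of that category \cite[Theorem 5.7]{T2}. The bosonization, or Radford biproduct, $R\#H$ is then an ordinary Hopf algebra \cite{R1}.

Bosonization is one of the basic ways of producing semisimple Hopf algebras; see \cite{S1}, \cite{AN}. But the Hopf algebra $H$ supplied by the general theory is of FRT type, and is usually infinite dimensional. Andruskiewitsch and Natale \cite{AN} constructed a large family of semisimple braided Hopf algebras with diagonal braiding. They raised the problem of determining all the Hopf algebras over which a given $R$ is realizable. They also observed that a realization over a semisimple Hopf algebra forces $c^2$ to have finite order, a property that the axioms do not seem to predict.

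We determine here which braided Hopf algebras lead to semisimple Hopf algebras. Let $\chi(x)$ be the trace of left multiplication by $x \in R$. Our main result, Theorem \ref{main}, says that \emph{$R$ has a realization with $R\#H$ semisimple if and only if}
\begin{equation}\label{kac}
x_{(1)}\,\chi(x_{(2)})=\chi(x)1, \qquad x\in R.
\end{equation}
\emph{In this case $R$ generates, in any realization, a fusion category whose dimension divides $(n-1)!$, and $H$ can be chosen semisimple of dimension dividing $(n-1)!$.} The braiding does not appear in \eqref{kac}, and nothing is assumed about it besides rigidity. Condition \eqref{kac} holds, for instance, if the algebra $R$ is commutative and semisimple, or if the coalgebra $R$ is cocommutative and cosemisimple.

There are several consequences for braided Hopf algebras satisfying \eqref{kac}. The order of $c^2$ is finite and bounded in terms of $n$. All the realizations of $R$ come from a single semisimple Hopf algebra; this answers the question of \cite{AN} for such $R$, {\it cf.} Corollary \ref{all}. Also, there are only finitely many such $R$ in each dimension; {\it cf.} Corollary \ref{finite}.

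For ordinary Hopf algebras, the last two statements are the finiteness theorems of Radford for automorphism groups \cite{R2} and of \c Stefan for isomorphism classes \cite{St}. Over a \emph{fixed} semisimple $H$, finiteness follows from \c Stefan's theorem by bosonization. The structure theory of \cite{S1}, \cite{S2}, \cite{KS} also starts from a given finite abelian group. The point here is that $H$ is neither fixed nor assumed to be finite dimensional. We do not know whether \eqref{kac} holds for every semisimple $R$; see Remark \ref{open}.

The proof is arithmetic. Let $t_V$ be the scalar by which a loop colored by $R$ acts on a simple object $V$. We first show that $t_V$ is a rational number between $1$ and $n$, with a gap below $n$. The argument is modeled on the identity $\chi^2=n\chi$ used by Larson and Radford \cite{LR}, and on Ostrik's formal codegrees \cite{O}. We then deduce that the ribbon twist has finite order. This uses Vafa's determinant identity \cite{V} and cables, which are a form of the generalized Frobenius-Schur indicators of Ng and Schauenburg \cite{NS}. Next, a congruence like the one behind Cauchy's theorem in \cite{KSZ} gives $R^{p}\equiv R \bmod p$ for the primes $p$ in an arithmetic progression. An estimate of Hankel determinants, in the tradition of \cite{Dw}, then shows that the class of $R$ is algebraic. The bound $(n-1)!$ comes from an argument of Blichfeldt \cite{Bl}.

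In Section \ref{sec-kac} we discuss condition \eqref{kac} and attach a semisimple ribbon category to a realization. Section \ref{sec-twist} deals with the scalars $t_V$ and the absolute value of the twist. In Section \ref{sec-fin} we prove that the category is finite. The main theorem and its consequences are in Section \ref{sec-real}, and Section \ref{sec-ex} contains examples.

\subsection{Notation}
The ground field is $\CC$, and Hopf algebras have bijective antipode. All braided Hopf algebras are finite dimensional and rigid; their structure maps are $\mu,\eta,\Delta,\epsilon,\Ss$. The words commutative, cocommutative, semisimple and cosemisimple refer to the underlying algebra or coalgebra in vector spaces. We write $\Tr$ for the trace of a linear map and $\tr$ for a categorical trace. We refer to \cite{Mo} for Hopf algebras and to \cite{EGNO} for tensor categories.

\section{Braided Hopf algebras of Kac type}\label{sec-kac}

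\subsection{Integrals}
Let $R$ be a finite dimensional Hopf algebra in $\yd H$. An \emph{integral on} $R$ is a linear form $\lambda$ such that $(\id\ot\lambda)\Delta=\eta\lambda$. We shall use the following facts from \cite{T1}, \cite{BKLT}; see also \cite[Section 2]{AG}. The antipode is bijective and satisfies $\Delta\Ss=c(\Ss\ot\Ss)\Delta$. The integrals on $R$ form a one-dimensional Yetter-Drinfeld submodule of $R^*$, and the right integrals in $R$ form one of $R$. If $\lambda\neq0$ is an integral on $R$, then $(x,y)\mapsto\lambda(xy)$ is non-degenerate.

\begin{definition}
A braided Hopf algebra is \emph{of Kac type} if it satisfies \eqref{kac}, that is, if $\chi$ is an integral.
\end{definition}

\begin{lema}\label{basic}
Let $R$ be of Kac type and realized over $H$. Then $R$ is semisimple, and $\beta=\chi\mu: R\ot R\to\CC$ is a non-degenerate symmetric bilinear form and a morphism in $\yd H$. Moreover $(\chi\ot\id)\Delta=\eta\chi$.
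\end{lema}

\pf Since $\chi(1)=n\neq0$, the trace form $\beta$ is non-degenerate; hence $R$ is semisimple. Evaluation at $1$ is a morphism $R^*\to\CC$ that does not vanish on the submodule $\CC\chi$. So this submodule is trivial, and $\chi$, $\beta$ are morphisms.

In particular $(\id\ot\chi)c=\chi\ot\id$. Applying $\id\ot\chi$ to the formula for $\Delta\Ss$, we get $(\chi\Ss\ot\id)\Delta=\eta\chi\Ss$. Then $n\chi\Ss=(\chi\Ss\ot\chi)\Delta=n\chi$, and the last claim follows. \epf

\begin{lema}\label{suff}
A braided Hopf algebra $R$ is of Kac type in each of the following cases:

(i) $R$ has a realization such that $R\#H$ is semisimple;

(ii) $R$ is semisimple and the integrals on $R$ satisfy $\lambda(xy)=\lambda(yx)$.
\end{lema}

\pf (i). The regular character $\chi_A$ of the semisimple Hopf algebra $A=R\#H$ is a two-sided integral \cite{LR}, and $\chi_A(x\#1)=\dim H\,\chi(x)$. Applying $(\id\ot\epsilon_H)\ot\chi_A$ to $\Delta_A(x\#1)$ gives \eqref{kac}.

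(ii). Choose a realization. Let $\Lambda$ be the central idempotent of $R$ corresponding to $\epsilon$. It is an integral with $\epsilon(\Lambda)=1$, so it spans a trivial Yetter-Drinfeld submodule. By non-degeneracy, there is an integral $\lambda$ on $R$ with $\lambda(\Lambda)=1$.

Put $e'\ot e''=\Ss(\Lambda_{(1)})\ot\Lambda_{(2)}$. The bijection $x\ot y\mapsto xy_{(1)}\ot y_{(2)}$ sends $xe'\ot e''$ to $x\ot\Lambda$. It sends $e'\ot e''x$ to the product $(1\ot\Lambda)\Delta(x)$ in the braided tensor square, which is also $x\ot\Lambda$. Thus $xe'\ot e''=e'\ot e''x$. Since $e'\lambda(e'')=1$, we get $x=e'\lambda(e''x)$ for all $x$. Therefore
$\chi(x)=\lambda(e''xe')=\lambda(xe'e'')=\lambda(x)$. \epf

\subsection{Positive categories}
By a \emph{positive category} we mean a semisimple $\CC$-linear ribbon category $\C$, with simple unit and finite dimensional Hom spaces, in which the dimension $d_V$ of each simple object $V$ is a positive rational number. The set $\Irr\C$ of classes of simple objects may be infinite. We write $\theta_V$ for the twist and $[X:V]$ for multiplicities. We say that $X$ \emph{generates} $\C$ if every simple object occurs in some $X^{\ot k}$. An object $V$ is \emph{transparent} if $c_{X,V}c_{V,X}=\id$ for all $X$.

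Let $K$ be the complexified Grothendieck ring of $\C$; its elements are finite sums $a=\sum_V a_VV$. For $U, V$ simple, put
\begin{equation}\label{smatrix}
S_{UV}=\tr(c_{V,U}c_{U,V})=\sum_W[U\ot V:W]\,d_W\frac{\theta_W}{\theta_U\theta_V}.
\end{equation}
Then $S_{UV}=S_{VU}$, and $s_V(U)=S_{UV}/d_V$ defines an algebra map $s_V:K\to\CC$.

Let $R$ be a Hopf algebra in $\C$. Let $\chi:R\to\uno$ be the partial trace of $\mu$ over the left factor. We say that $R$ is \emph{of Kac type} if $(\chi\ot\id)\Delta=\eta\chi$. We shall always write
\[ n=d(R)=\chi\eta, \qquad r=[R]\in K, \qquad t_V=s_V(r). \]
The symmetry of $S$ gives, for all $a\in K$ and $k\geq0$,
\begin{equation}\label{sym}
\sum_V[R^{\ot k}:V]\,d_V\,s_V(a)=\sum_W a_W\,d_W\,t_W^k.
\end{equation}

Twisting the scalars by $\sigma\in\Aut\CC$, we obtain a positive category $\C^\sigma$. It has the same fusion rules and dimensions as $\C$, and its twists are $\sigma(\theta_V)$.

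\subsection{The category attached to a realization}\label{attached}
Let $R$ be a braided Hopf algebra of Kac type, realized over $H$. Let $\B$ be the full subcategory of $\yd H$ of subquotients of finite direct sums of tensor powers of $R$. Since $R$ is self-dual by Lemma \ref{basic}, $\B$ is a braided tensor category. By Tannaka reconstruction, $\B$ is the category of finite dimensional comodules over a coquasitriangular Hopf algebra $H_R$. This algebra is generated by the matrix coefficients $u=(u_{ij})$ of $R$. The coquasitriangular structure gives a braided embedding $\B\to\yd{H_R}$, so $R$ is also realized over $H_R$.

Let $B$ be the matrix of $\beta$. The antipode of $H_R$ sends $u$ to $B^{-1}u^tB$. Since $B$ is symmetric, \emph{the square of this antipode is the identity}. Thus $\B$ has a spherical structure whose traces and partial traces are those of vector spaces.

The quotient of $\B$ by the negligible morphisms is a semisimple ribbon category. Its simple objects correspond bijectively to the indecomposable objects of $\B$ of non-zero dimension \cite{BW}, \cite[Theorem 2.6]{EO}; here these are all the indecomposable objects. Let $\C(R)$ be the subcategory of this quotient generated by $R$. It is a positive category with integer dimensions. In a semisimple algebra, left and right multiplications have the same trace. So Lemma \ref{basic} shows that $R$ is a self-dual Hopf algebra of Kac type in $\C(R)$.

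\begin{lema}\label{reduction}
If $\C(R)$ has finitely many simple objects, then $H_R$ is finite dimensional, semisimple and cosemisimple.
\end{lema}

\pf The comodules $R^{\ot k}$, $k\geq0$, have only finitely many non-isomorphic indecomposable summands, and the matrix coefficients of these span $H_R$. A finite dimensional involutory Hopf algebra over $\CC$ is semisimple and cosemisimple \cite{LR}. \epf

\section{Hopf algebras in positive categories}\label{sec-twist}

Throughout this section, $R$ is a Hopf algebra of Kac type in a positive category $\C$.

\subsection{Twisted characters}
The next lemma is the only place where the Hopf algebra axioms enter the finiteness proof.

\begin{lema}\label{gap}
For every simple object $V$, the number $t_V$ is rational. Moreover, either $t_V=n$ or $1\leq t_V\leq n^2/(n+1)$.
\end{lema}

\pf Let $(M,\delta)$ be a left $R$-comodule in $\C$. Put $w_M=(\mu\ot\id)(\id\ot\delta)\in\End(R\ot M)$ and
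\[ T_M=(\id\ot c_{M,V})(w_M\ot\id)(\id\ot c_{V,M})\in\End(R\ot V\ot M). \]
Let $E_M\in\End(R\ot V)$ be the partial trace of $T_M$ over $M$. It depends only on the isomorphism class of the comodule $M$. If the coaction is trivial, then $E_M=s_V(M)\id$.

We claim that
\begin{equation}\label{mult}
E_{M\ot N}=E_NE_M.
\end{equation}
Number the three tensor factors after $R$ by $1,2,3$. Let $b_i$ be the braiding of the factors $i$ and $i+1$. Let $w$ be the map $w_M$ or $w_N$, applied to $R$ and the factor $1$; it commutes with $b_2$. By naturality of the braiding, $w_{M\ot N}=b_1^{-1}wb_1w$. The braid relation then gives
\[ T_{M\ot N}=b_1b_2\,b_1^{-1}wb_1w\,b_2b_1=b_2^{-1}(b_1wb_1)\,b_2\,(b_1wb_1)
=b_2^{-1}(T_N\ot\id_M)\,b_2\,(T_M\ot\id_N). \]
The partial trace of $b_2^{-1}(T_N\ot\id_M)b_2$ over $N$ is $E_N\ot\id_M$. Taking next the partial trace over $M$, we obtain \eqref{mult}.

Let $E=E_R$ correspond to the regular comodule, and let $R_0$ be $R$ with the trivial coaction. The map $w_R$ is an isomorphism of comodules $R\ot R\to R\ot R_0$. Hence \eqref{mult} gives
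\[ E^2=t_VE. \]
The partial trace of $w_R$ over its left factor is $(\chi\ot\id)\Delta=\eta\chi$. Therefore
\[ \tr E=\tr(\id_V\ot\,\eta\chi)=nd_V. \]
In particular $E$ is not nilpotent, and $t_V\neq0$. So $E/t_V$ is an idempotent, and its image $X\subseteq R\ot V$ has dimension $d(X)=nd_V/t_V$. Thus $t_V$ is rational and $t_V\geq1$.

Finally, $(\epsilon\ot\id)E(\eta\ot\id)=t_V\id_V$, so $V$ is a summand of $X$. If $X\simeq V$, then $t_V=n$. Otherwise $X$ contains $V\oplus W$ for some simple $W\subseteq R\ot V$. Since $V\subseteq R^*\ot W$, we have $d_W\geq d_V/n$. Hence $d(X)\geq(1+1/n)d_V$, which is the remaining inequality. \epf

\subsection{Cables}
Let $m,j\geq1$ and let $V$ be simple. Consider the rotations
\begin{align*}
\rho_m&=c_{R,R^{\ot(m-1)}}(\theta_R\ot\id)\in\End(R^{\ot m}),\\
\pi_{j,V}&=c_{R,V\ot R^{\ot(j-1)}}(\theta_R\ot\id)(c_{V,R}\ot\id)\in\End(V\ot R^{\ot j}).
\end{align*}
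The $m$-th power of the first braid and the $j$-th power of the second are full twists. Hence
\begin{equation}\label{powers}
\rho_m^m=\theta_{R^{\ot m}},\qquad \pi_{j,V}^j=\theta_V^{-1}\,\theta_{V\ot R^{\ot j}}.
\end{equation}
We define
\[ \psi_{m,j}=\sum_W\Tr\bigl(\rho_m^j\mid\Hom(W,R^{\ot m})\bigr)\,W\in K,\qquad \psi_m=\psi_{m,1}. \]
The following formula is a version of the modular equivariance of indicators \cite{NS}. It does not require $\Irr\C$ to be finite.

\begin{lema}\label{cable}
If $m$ and $j$ are relatively prime, then $d_V\,s_V(\psi_{m,j})=\tr(\pi_{j,V}^m)$. In particular,
\begin{equation}\label{cable1}
s_V(\psi_m)=\sum_W[R\ot V:W]\,\frac{d_W}{d_V}\Bigl(\frac{\theta_W}{\theta_V}\Bigr)^m.
\end{equation}
\end{lema}

\pf Decomposing $R^{\ot m}$ into simple objects, we see that
\[ d_V\,s_V(\psi_{m,j})=\tr\bigl((\rho_m^j\ot\id_V)\,c_{V,R^{\ot m}}\,c_{R^{\ot m},V}\bigr). \]
Consider the following link in the sphere $|z_1|^2+|z_2|^2=2$. One component is the torus knot $(e^{imx},e^{ijx})$, with framing $mj$ and color $R$. The other is the circle $z_1=0$, with framing $0$ and color $V$.

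In the solid torus $|z_2|\leq|z_1|$, the knot is the closure of $\rho_m^j$, and the circle is the axis of this closed braid. So the invariant of the link is the trace displayed above. In the solid torus $|z_1|\leq|z_2|$, the circle is the core, and the whole link is the closure of $\pi_{j,V}^m$. The framings are correct in both descriptions, since $j(m-1)+j=mj=m(j-1)+m$. This proves the first formula. For $j=1$ it gives \eqref{cable1}, by \eqref{powers}. \epf

\subsection{The absolute value of the twist}

\begin{prop}\label{unimod}
Assume that $R$ is self-dual and generates $\C$. Assume also that there is a constant $C$ such that, for all $m$, the eigenvalues of $\rho_m$ have absolute value at most $C^m$. Then $|\theta_V|=1$ for all simple $V$.
\end{prop}

\pf Apply \eqref{sym} to $a=\psi_m$. By \eqref{cable1} and Lemma \ref{gap},
\[ \Bigl|\sum_{V,W}[R^{\ot k}:V]\,[R\ot V:W]\,d_W\Bigl(\frac{\theta_W}{\theta_V}\Bigr)^m\Bigr|
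\leq n^k\sum_W|(\psi_m)_W|\,d_W\leq n^k(nC)^m. \]
Fix $k$ and let $m$ vary. The left-hand sum is a finite combination of geometric progressions with positive coefficients. So its generating series has a pole at every $\theta_V/\theta_W$ that occurs. It follows that $|\theta_W/\theta_V|\leq nC$ whenever $W\subseteq R\ot V$. As $R$ is self-dual, we may exchange $V$ and $W$. Thus $q_V=\log|\theta_V|$ satisfies
\begin{equation}\label{lip}
|q_W-q_V|\leq\log(nC),\qquad W\subseteq R\ot V.
\end{equation}

Let $Q:K\to K$ be the linear map with $Q(V)=q_VV$. Let $X,Y,Z$ be simple. On $X\ot Y\ot Z$, the operator $\theta_{X\ot Y\ot Z}\,\theta_X\theta_Y\theta_Z$ is the product of the twists of the three pairs of factors; the twist of $X\ot Z$ is transported by the braiding. As in \cite{V}, we take $\log|\det|$ on each space $\Hom(W,X\ot Y\ot Z)$. We obtain
\[ Q(XYZ)+Q(X)YZ+XQ(Y)Z+XYQ(Z)=Q(XY)Z+Q(XZ)Y+Q(YZ)X. \]
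Let $L_a$ denote multiplication by $a\in K$. The last identity says that
\[ [[Q,L_X],L_Y]=L_\Gamma,\qquad\text{where } \Gamma=Q(XY)-Q(X)Y-XQ(Y). \]

Complete $K$ to the Hilbert space with orthonormal basis $\Irr\C$. The Schur test with weights $d_V$ shows that $\|L_X\|\leq d_X$. Also $L_X^*=L_{X^*}$, so every $L_a$ is bounded and normal. If $X\subseteq R^{\ot k}$, then by \eqref{lip} the entries of $[Q,L_X]$ are bounded in absolute value by $k\log(nC)$ times those of $L_X$. Hence $[Q,L_X]$ is bounded.

The Kleinecke-Shirokov theorem \cite[Problem 232]{Ha} states that a commutator of two bounded operators that commutes with one of them is quasinilpotent. So $L_\Gamma$ is quasinilpotent and normal, and $\Gamma=0$. For $Y=X^*$, the coefficient of $\uno$ in $\Gamma$ is $-q_X-q_{X^*}=-2q_X$. Therefore $q_X=0$. \epf

\begin{cor}\label{allconj}
In the category $\C(R)$ of \ref{attached}, we have $|\sigma(\theta_V)|=1$ for all simple $V$ and all $\sigma\in\Aut\CC$.
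\end{cor}

\pf Fix an inner product on the vector space $R$. The operator $\rho_m$ is a product of $m$ operators whose norms are at most $C=\max(\|c\|,\|\theta_R\|)$. Its eigenvalues in $\C(R)$ are among its eigenvalues on the vector space $R^{\ot m}$. So Proposition \ref{unimod} applies. It applies as well to $\C(R)^\sigma$, which is the category attached to the conjugate of $R$ by $\sigma$. \epf

\section{Finiteness}\label{sec-fin}

In this section we consider positive categories $\C$ with the following property:
\begin{itemize}
\item[(A)] $\C$ is generated by a self-dual Hopf algebra $R$ of Kac type whose dimension $n$ is an integer, and $|\sigma(\theta_V)|=1$ for all $V\in\Irr\C$ and $\sigma\in\Aut\CC$.
\end{itemize}
In \ref{order} and \ref{congr} we assume in addition:
\begin{itemize}
\item[(B)] the transparent simple objects of $\C$ are $\uno$ and at most one more object $f$, which is invertible with $\theta_f=-1$.
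\end{itemize}
Both properties pass to the conjugates $\C^\sigma$.

\subsection{The order of the twist}\label{order}
Put $\overline K=K/(f-1)$ if $f$ exists, and $\overline K=K$ otherwise. Note that $f\ot V\not\simeq V$, since $\theta_{f\ot V}=-\theta_V$. The images of the simple objects form a basis of $\overline K$; we call them \emph{classes}. The numbers $d_V$ and $t_V$ depend only on the class of $V$, and the maps $s_V$ factor through $\overline K$.

Let $\tau(a)$ be the coefficient of the class of $\uno$ in $a$. Put $a^*=\sum_V\overline{a_V}\,V^*$. The classes are orthonormal for the Hermitian form $\tau(ab^*)$ on $\overline K$; we write $\|a\|^2=\tau(aa^*)$.

\begin{lema}\label{norm}
(i) $t_V=n$ if and only if $V$ is transparent. Otherwise $1\leq t_V\leq n-\frac12$.

(ii) $\|a\|\leq\sup_V|s_V(a)|$ for all $a\in\overline K$.
\end{lema}

\pf (i). By \eqref{smatrix}, $t_V/n$ is a weighted average, with positive weights, of the eigenvalues of $c_{R,V}c_{V,R}$. These have absolute value $1$. So $t_V=n$ exactly when this operator is the identity, that is, when $V$ is transparent. The rest is Lemma \ref{gap}.

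(ii). Since $S_{U^*V}=\tr\bigl((c_{V,U}c_{U,V})^{-1}\bigr)=\overline{S_{UV}}$, we have $s_V(aa^*)=|s_V(a)|^2$. Apply \eqref{sym} to $aa^*$ and divide by $n^k$. The left-hand side becomes a weighted average of the numbers $|s_V(a)|^2$. By (i), the right-hand side tends to $\tau(aa^*)$ as $k\to\infty$. \epf

\begin{prop}\label{finorder}
There is an integer $N\geq1$ such that $\theta_V^N=1$ for all $V\in\Irr\C$.
\end{prop}

\pf By \eqref{cable1}, $|s_V(\psi_m)|\leq n$ for all $V$. Hence
\begin{equation}\label{l2}
\|\psi_m\|\leq n,
\end{equation}
and the same holds in every $\C^\sigma$.

We first show that \emph{at most $n^2$ classes occur in $\psi_m$}. Let $\zeta$ be a primitive $2m$-th root of unity. By \eqref{powers}, the coefficient of the class of $W$ is a sum of $m$-th roots of $\pm\theta_W$. So it has the form $\xi\alpha$, with $\xi^m=\theta_W$ and $\alpha\in\Z[\zeta]$. The corresponding coefficient in $\C^\sigma$ has absolute value $|\sigma(\alpha)|$. If $\alpha\neq0$, then the product of its conjugates is a non-zero integer; so the mean of $|\sigma(\alpha)|^2$ over the Galois group of $\Q(\zeta)$ is at least $1$. The claim follows by averaging the square of \eqref{l2}. We also see that $\tau(\psi_m)\in\Z[\zeta]$.

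The twists are algebraic numbers, since all their conjugates lie on the unit circle. Let $\Omega$ be the set of all conjugates of the ratios $\theta_W/\theta_V$, where $W\subseteq R\ot V$ and $V\subseteq R^{\ot k}$ for some $k\leq n^2$. This is a finite subset of the unit circle. Fix $\varepsilon>0$ with $n\varepsilon(4n)^{n^2}<1$, and choose $m\geq1$ such that $|z^m-1|\leq\varepsilon$ for all $z\in\Omega$. By \eqref{cable1},
\begin{equation}\label{near}
|s_V(\psi_m)-n|\leq n\varepsilon,\qquad V\subseteq R^{\ot k},\quad k\leq n^2.
\end{equation}

Let $W_1,\dots,W_l$ represent the non-trivial classes occurring in $\psi_m$, so that $l\leq n^2$. Put
\[ P(x)=\prod_{i=1}^l\frac{x-t_{W_i}}{n-t_{W_i}}=\sum_{k=0}^l P_kx^k. \]
Then $P(n)=1$, and $\sum_k|P_k|n^k\leq(4n)^{n^2}$ by Lemma \ref{norm} (i). Using \eqref{sym}, we find
\[ \tau(\psi_m)=\sum_W(\psi_m)_W\,d_W\,P(t_W)=\sum_kP_k\sum_V[R^{\ot k}:V]\,d_V\,s_V(\psi_m). \]
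In view of \eqref{near}, $|\tau(\psi_m)-n|\leq n\varepsilon(4n)^{n^2}<1$.

The same estimate holds, with the same $m$, in every $\C^\sigma$. So all conjugates of the algebraic integer $\tau(\psi_m)-n$ have absolute value less than $1$, and $\tau(\psi_m)=n$. Now \eqref{l2} forces $\psi_m=n\uno$ in $\overline K$. Thus $s_V(\psi_m)=n$ for \emph{every} simple $V$. By \eqref{cable1}, this means that $\theta_W^m=\theta_V^m$ whenever $W\subseteq R\ot V$. Since $R$ generates $\C$, we may take $N=m$. \epf

\subsection{Congruences}\label{congr}
Let $N$ be as in Proposition \ref{finorder}. Let $\overline K_{\Z}$ be the subring of $\overline K$ spanned over $\Z$ by the classes.

\begin{lema}\label{fermat}
If $p$ is a prime with $p\equiv1\bmod N^2$, then $r^p-r\in p\,\overline K_{\Z}$.
\end{lema}

\pf By \eqref{powers}, $\pi_{N,V}^{N^2}=\id$, so that $\pi_{N,V}^p=\pi_{N,V}$. Lemma \ref{cable} gives $s_V(\psi_{p,N})=s_V(\psi_{1,N})$ for all $V$. Since $\rho_1^N=\id$, we have $\psi_{1,N}=r$. Hence $\psi_{p,N}=r$ in $\overline K$, by Lemma \ref{norm} (ii).

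On the other hand, $(\rho_p^N)^p=\id$. Let $\zeta_p$ be a primitive $p$-th root of unity. The trace of $\rho_p^N$ on $\Hom(W,R^{\ot p})$ is congruent to $[R^{\ot p}:W]$ modulo $1-\zeta_p$. So the coefficients of $r^p-r$ in $\overline K$ lie in $\Z\cap(1-\zeta_p)\Z[\zeta_p]=p\Z$. \epf

\begin{prop}\label{finB}
If $\C$ satisfies {\rm (A)} and {\rm (B)}, then $\Irr\C$ is finite.
\end{prop}

\pf Let $D_k=\det\bigl(\tau(r^{i+j})\bigr)_{0\leq i,j\leq k}$. This integer is the Gram determinant of $1,r,\dots,r^k$ in $\overline K$. Since $\|r^i\|\leq n^i$, Hadamard's inequality gives
\[ 0\leq D_k\leq n^{k(k+1)}. \]

Let $p\equiv1\bmod N^2$ be prime. The Gram determinant does not change if we replace each $r^i$ by $r^{i-p\lfloor i/p\rfloor}(r^p-r)^{\lfloor i/p\rfloor}$, which is a monic polynomial of degree $i$ in $r$. By Lemma \ref{fermat}, $D_k$ is divisible by $p^{e}$, where
\[ e=2\sum_{i=0}^k\lfloor i/p\rfloor=\frac{k^2}p+O(k). \]
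By Dirichlet's theorem, there is a finite set of such primes with $\sum_p(\log p)/p>\log n$. Comparing the two estimates, we see that $D_k=0$ for large $k$.

So some power of $r$ is a linear combination of lower powers in $\overline K$. Then only finitely many classes occur in the powers of $r$. As $R$ generates $\C$, the proposition follows. \epf

\subsection{Transparent objects}
We now remove assumption (B). We use de-equivariantization, due to Brugui\`eres and M\"uger \cite{Br}, \cite{Mu}. Since the group involved may be infinite, we check the properties that we need.

Let $\C$ satisfy (A) and have integer dimensions. Let $\E$ be the subcategory of sums of transparent simple objects with twist $1$. It is a symmetric category with non-negative integer dimensions, so it is Tannakian \cite[Th\'eor\`eme 7.1]{De}. It is a countable union of finitely generated subcategories, and on each of these the fiber functor to complex vector spaces is unique up to isomorphism. Hence $\E$ has such a fiber functor $\omega$, and $\E\simeq\Rep G$ for a pro-algebraic group $G$. We identify $G$ with its group of complex points.

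Let $A=\bigoplus_{E\in\Irr\E}E\ot\omega(E)^*$ be the algebra of regular functions on $G$. It is a commutative algebra in the ind-completion of $\E$, on which $G$ acts by automorphisms. Consider the category with the same objects as $\C$ and with morphisms
\[ \Hom^\sharp(X,Y)=\Hom(X,Y\ot A), \]
composed by means of the product of $A$. Let $\C^\sharp$ be its idempotent completion. It is a ribbon category, and $\C\to\C^\sharp$ is a faithful ribbon functor.

The group $G$ acts on $\C^\sharp$ by ribbon autoequivalences that fix the objects of $\C$. Each $\Hom^\sharp(X,Y)$ is a finite dimensional, completely reducible $G$-module, with invariants $\Hom(X,Y)$. If $Y_\E$ is the largest summand of $Y$ in $\E$, then $\Hom^\sharp(\uno,Y)=\omega(Y_\E)$. The objects of $\E$ become multiples of $\uno$.

\begin{lema}\label{sharp}
$\C^\sharp$ is a positive category satisfying {\rm (A)} and {\rm (B)}.
\end{lema}

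\pf The trace pairing on morphisms is non-degenerate: by duality this reduces to the pairing between $\omega(Y_\E)$ and its dual. Let $X\in\C$, and let $J$ be the radical of $\End^\sharp(X)$. Then $J^G$ is a nilpotent ideal of $\End(X)$, so $J^G=0$. As the trace is $G$-invariant, it vanishes on $J$. Hence $J=0$, and $\C^\sharp$ is semisimple.

Let $X$ be simple in $\C$. Since $\End^\sharp(X)^G=\CC$, the group $G$ permutes the simple factors of $\End^\sharp(X)$ transitively. So the simple summands of $X$ in $\C^\sharp$ are conjugate under $G$. They have the same dimension, which is therefore a positive rational number. Their twist is $\theta_X$. This proves positivity and (A).

Suppose that one of these summands, say $Y$, is transparent. Then all of them are, so $X$ is transparent in $\C$ and $\theta_X=\pm1$. If $\theta_X=1$, then $X\in\E$ and $Y\simeq\uno$. If $Y,Y'$ are transparent simple objects with twist $-1$, it follows that $Y^*\ot Y'$ is a multiple of $\uno$. Hence $Y\simeq Y'$ and $Y$ is invertible. This proves (B). \epf

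\begin{lema}\label{aut}
The group $\mathcal A$ of Hopf algebra automorphisms of $R$ in $\C^\sharp$ is a linear algebraic group with unipotent identity component.
\end{lema}

\pf The group $\mathcal A$ is closed in $\End^\sharp(R)^\times$. It is enough to show that every one-parameter subgroup $\CC^\times\to\mathcal A$ is trivial. Such a subgroup is a Hopf algebra grading $R=\bigoplus_{i\in\Z}R_i$.

Let $z\in\CC^\times$. Consider the positive category of $\Z^2$-graded objects of $\C^\sharp$, where the braiding between the degrees $(i,j)$ and $(i',j')$ is multiplied by $z^{ij'}$. Placing $R_i$ in degree $(i,0)$, we obtain a Hopf algebra of Kac type in this category. If $V$ is the unit object placed in degree $(0,1)$, then $t_V=\sum_id(R_i)z^i$. By Lemma \ref{gap}, this number is rational for every $z$. So it does not depend on $z$, and $R=R_0$. \epf

\begin{theorem}\label{fusion}
A positive category with integer dimensions that satisfies {\rm (A)} has finitely many simple objects.
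\end{theorem}

\pf By Lemma \ref{sharp} and Proposition \ref{finB}, $\C^\sharp$ is a fusion category. It has only finitely many tensor autoequivalences up to isomorphism \cite[Theorem 2.31]{ENO}. So the elements of $G$ that are isomorphic to the identity, as tensor functors, form a subgroup $G_0$ of finite index.

Both $G$ and $\mathcal A$ act on $M=\bigoplus_k\Hom^\sharp(\uno,R^{\ot k})$. Every irreducible representation of $G$ occurs in $M$, because $R$ generates $\C$. Let $g\in G_0$, and let $\varphi$ be the component at $R$ of a tensor isomorphism $\id\to g$. Since $g$ fixes the structure maps of $R$, we have $\varphi\in\mathcal A$. Moreover, $g$ acts on $\Hom^\sharp(\uno,R^{\ot k})$ as $\varphi^{\ot k}$.

By Lemma \ref{aut}, $G$ therefore has a normal subgroup $G_1$ of finite index whose elements act unipotently in every irreducible representation of $G$. By Kolchin's theorem, $G_1$ fixes a non-zero vector in each of these. Being normal, it acts trivially in all of them. Thus $G_1=1$ and $G$ is finite.

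If two simple objects $X,X'$ of $\C$ have a common summand in $\C^\sharp$, then $X\subseteq X'\ot E$ for some $E\in\Irr\E$. As $\Irr\E$ and $\Irr\C^\sharp$ are finite, so is $\Irr\C$. \epf

\section{Realizations over semisimple Hopf algebras}\label{sec-real}

\subsection{The main result}

\begin{theorem}\label{main}
Let $R$ be a rigid braided Hopf algebra of dimension $n$. The following are equivalent:

(i) $R$ is realizable over a Hopf algebra $H$ such that $R\#H$ is semisimple;

(ii) $R$ is of Kac type;

(iii) $R$ is semisimple and the integrals on $R$ are traces.

\noindent If these hold, then in every realization $R$ generates a fusion subcategory of $\yd H$ whose dimension divides $(n-1)!$. Furthermore, the Hopf algebra $H$ in (i) can be chosen semisimple and coquasitriangular, of dimension dividing $(n-1)!$.
\end{theorem}

\pf Lemmas \ref{basic} and \ref{suff} show that (ii) and (iii) are equivalent, and that (i) implies (ii).

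Assume (ii), take any realization, and keep the notation of \ref{attached}. By Corollary \ref{allconj}, $\C(R)$ satisfies (A). By Theorem \ref{fusion} and Lemma \ref{reduction}, $H_R$ is semisimple and cosemisimple. So $\B$ is a fusion category of dimension $\dim H_R$. The smash product $R\#H_R$ is semisimple, because $R$ and $H_R$ are \cite[Theorem 7.4.2]{Mo}. This proves (i).

It remains to bound $\dim H_R$. The category $\mathcal Z$ of finite dimensional Yetter-Drinfeld modules over $H_R$ is modular and positive. It contains $\B$, and $R$ is of Kac type in it. For $V\in\Irr\mathcal Z$, the number $t_V$ is an eigenvalue of an integer matrix. By Lemma \ref{gap}, it belongs to $\{1,\dots,n\}$. Since the $S$-matrix of $\mathcal Z$ is invertible, the maps $s_V$ separate the elements of its Grothendieck ring. Hence
\[ (r-1)(r-2)\cdots(r-n)=0, \]
and this identity holds in the Grothendieck ring of $\B$.

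Thus $a=(r-1)\cdots(r-n+1)$ satisfies $ra=na$. Since $R$ is self-dual and generates $\B$, multiplication by $r$ is given by an irreducible non-negative matrix. By the Perron-Frobenius theorem, $a=\kappa\sum_{V\in\Irr\B}d_VV$ for some scalar $\kappa$. The coefficient of $\uno$ shows that $\kappa\in\Z$. Taking dimensions, we get $(n-1)!=\kappa\dim H_R$. \epf

\begin{cor}\label{comm}
Let $R$ be a rigid braided Hopf algebra that is commutative and semisimple, or cocommutative and cosemisimple. Then $R$ is realizable over a semisimple Hopf algebra $H$, and $R\#H$ is semisimple.
\end{cor}

\pf In the first case, condition (iii) is clear. In the second, transpose the structure maps and the braiding. We obtain a rigid braided Hopf algebra $R^*$ that is commutative and semisimple. So there is a semisimple biproduct $R^*\#H$. Its dual is a semisimple biproduct $R\#H^*$. \epf

\subsection{All the realizations}

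\begin{cor}\label{all}
Let $R$ be of Kac type and of dimension $n$.

(i) There is a semisimple coquasitriangular Hopf algebra $\mathbb A(R)$, of dimension dividing $(n-1)!$, with the following property. For every Hopf algebra $H$, the realizations of $R$ over $H$ correspond bijectively to the braided tensor functors from finite dimensional $\mathbb A(R)$-comodules to $\yd H$ that commute with the forgetful functors.

(ii) In every realization, the coaction takes values in a semisimple Hopf subalgebra of $H$, and the action factors through a semisimple quotient Hopf algebra of $H$. Both have dimension dividing $(n-1)!$.

(iii) The order of $c^2$ divides $((n-1)!)^3$.
\end{cor}

\pf (i). Let $\D$ be the linear monoidal category of vector spaces with objects $R^{\ot k}$, generated by the structure maps, $c^{\pm1}$, $\chi$ and the copairing inverse to $\beta$. By Lemma \ref{basic}, these are morphisms in every realization. Hence $\D$ is braided and rigid. Let $\mathbb A(R)$ be the coquasitriangular Hopf algebra reconstructed from the inclusion of $\D$ in vector spaces. It is generated by the matrix coefficients of $R$. So $R$ is realized over $\mathbb A(R)$, and $H_R=\mathbb A(R)$ for this realization. The proof of Theorem \ref{main} gives semisimplicity and the bound on the dimension.

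A functor as in the statement sends $R$ to a realization of $R$. It is determined by this realization, because $R$ generates the category of comodules. Conversely, a realization gives a braided functor $\D\to\B$. This induces a Hopf algebra map $\mathbb A(R)\to H_R$, and corestriction along it is the required functor.

(ii). The forgetful functors from $\B$ to $H$-comodules and to $H$-modules induce Hopf algebra maps $H_R\to H$ and $H\to H_R^*$, up to passing to opposite structures. Their images are semisimple, and their dimensions divide $\dim H_R$ by the Nichols-Zoeller theorem.

(iii). In the category of Yetter-Drinfeld modules over $H_R$, the order of the square of the braiding divides the exponent of $H_R$. This exponent divides $(\dim H_R)^3$ \cite{EG}. \epf

\begin{obs}
Suppose that $H$ is finite dimensional and that no prime smaller than $n$ divides $\dim H$. By (ii), the action and the coaction on any Hopf algebra of Kac type and dimension $n$ in $\yd H$ are trivial. This may be compared with Sommerh\"auser's triviality theorem \cite{S2}. That theorem requires only that $n$ and $\dim H$ be relatively prime, but it assumes that $R$ is commutative and that $H$ is the group algebra of an abelian group.
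\end{obs}

\subsection{Isomorphism classes}

\begin{cor}\label{finite}
For each $n$, there are only finitely many isomorphism classes of rigid braided Hopf algebras of Kac type and dimension $n$. In particular, the semisimple Hopf algebras of dimension $n$ in $\yd H$, as $H$ runs over all semisimple Hopf algebras, fall into finitely many isomorphism classes of braided Hopf algebras.
\end{cor}

\pf By Theorem \ref{main}, each such $R$ gives a semisimple Hopf algebra $A=R\#H$ of dimension dividing $n!$. There are finitely many possibilities for $A$ \cite{St}. The braided Hopf algebra $R$ is recovered from $A$ and its projection onto $H$ \cite{R1}. This projection is an idempotent Hopf algebra endomorphism, so it is determined by its image and its kernel. These correspond to Hopf subalgebras of $A$ and of $A^*$. Such subalgebras are sums of simple subcoalgebras, hence finite in number. The last statement follows from Lemma \ref{suff} (i). \epf

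\section{Examples}\label{sec-ex}

\begin{exa}
Let $R=\CC^G\,{}^\tau\#_\sigma\CC F$ be one of the braided Hopf algebras of \cite{AN}, attached to a matched pair $(F,G)$ and a braided compatible datum. In the canonical basis, $\chi(\delta_gx)=|F|\,\delta_{x,1}$. The formula for the comultiplication shows that \eqref{kac} holds. So Corollary \ref{all} applies to all the realizations of $R$, diagonal or not.
\end{exa}

\begin{exa}
Let $R$ be an ordinary semisimple Hopf algebra, with the flip as braiding. Then $\mathbb A(R)$ is the algebra of functions on $\Aut R$. So $|\Aut R|$ divides $(n-1)!$, which is a quantitative form of \cite{R2}. Equality holds for the group algebras of $\Z_2$, $\Z_3$ and $\Z_2\times\Z_2$.
\end{exa}

\begin{exa}
Some semisimplicity hypothesis is necessary. Let $V=\CC^2$ carry the standard Hecke braiding, normalized to have the eigenvalues $-1,-1,-1,q$, where $q\neq0$ is not a root of unity. Its Nichols algebra is a quantum exterior algebra of dimension $4$. These rigid braided Hopf algebras form an infinite family, and $c^2$ has infinite order in each of them.

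Positivity is also necessary in Theorem \ref{fusion}. Knop's interpolations of the categories $\Rep GL_t(\mathbb F_q)$ \cite{Kn} are, for generic $t$, semisimple symmetric categories with infinitely many simple objects. They are generated by the Hopf algebra of functions on $\mathbb F_q^t$, whose regular character is an integral.
\end{exa}

\begin{obs}\label{open}
For ordinary Hopf algebras, semisimplicity implies \eqref{kac} by the theorems of Larson and Radford. We have not proved the same for an arbitrary rigid braiding, and we know of no counterexample. By Theorem \ref{main}, this question is equivalent to asking whether every semisimple rigid braided Hopf algebra is realizable over a semisimple Hopf algebra.
\end{obs}

\begin{thebibliography}{BKLT}

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na, \emph{Braided Hopf algebras over non abelian finite groups}, Bol. Acad. Nac. Cienc. (C\'ordoba) \textbf{63} (1999), pp. 45--78.

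\bibitem[AN]{AN} N. Andruskiewitsch and S. Natale, \emph{Braided Hopf algebras arising from matched pairs of groups}, J. Pure Appl. Algebra \textbf{182} (2003), pp. 119--149.

\bibitem[BW]{BW} J. Barrett and B. Westbury, \emph{Spherical categories}, Adv. Math. \textbf{143} (1999), pp. 357--375.

\bibitem[BKLT]{BKLT} Yu. Bespalov, T. Kerler, V. Lyubashenko and V. Turaev, \emph{Integrals for braided Hopf algebras}, J. Pure Appl. Algebra \textbf{148} (2000), pp. 113--164.

\bibitem[Bl]{Bl} H. F. Blichfeldt, \emph{A theorem concerning the invariants of linear homogeneous groups, with some applications to substitution-groups}, Trans. Amer. Math. Soc. \textbf{5} (1904), pp. 461--466.

\bibitem[Br]{Br} A. Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. \textbf{316} (2000), pp. 215--236.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol. II, Birkh\"auser (1990), pp. 111--195.

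\bibitem[Dw]{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), pp. 631--648.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{On the exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{6} (1999), pp. 131--140.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc. (2015).

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), pp. 581--642.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[Ha]{Ha} P. Halmos, \emph{A Hilbert space problem book}, second edition, Springer-Verlag (1982).

\bibitem[KS]{KS} Y. Kashina and Y. Sommerh\"auser, \emph{On cores in Yetter-Drinfel'd Hopf algebras}, arXiv:1908.07620.

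\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.

\bibitem[Kn]{Kn} F. Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. \textbf{214} (2007), pp. 571--617.

\bibitem[LR]{LR} R. Larson and D. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), pp. 187--195; \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra \textbf{117} (1988), pp. 267--289.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc. (1993).

\bibitem[Mu]{Mu} M. M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. \textbf{150} (2000), pp. 151--201.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius-Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), pp. 1--46.

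\bibitem[O]{O} V. Ostrik, \emph{On formal codegrees of fusion categories}, Math. Res. Lett. \textbf{16} (2009), pp. 895--901.

\bibitem[R1]{R1} D. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), pp. 322--347.

\bibitem[R2]{R2} D. Radford, \emph{The group of automorphisms of a semisimple Hopf algebra over a field of characteristic 0 is finite}, Amer. J. Math. \textbf{112} (1990), pp. 331--357.

\bibitem[S1]{S1} Y. Sommerh\"auser, \emph{Yetter-Drinfel'd Hopf algebras over groups of prime order}, Lecture Notes in Math. \textbf{1789}, Springer-Verlag (2002).

\bibitem[S2]{S2} Y. Sommerh\"auser, \emph{Triviality theorems for Yetter-Drinfel'd Hopf algebras}, J. Algebra \textbf{454} (2016), pp. 475--519.

\bibitem[St]{St} D. \c Stefan, \emph{The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite}, J. Algebra \textbf{193} (1997), pp. 571--580.

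\bibitem[T1]{T1} M. Takeuchi, \emph{Finite Hopf algebras in braided tensor categories}, J. Pure Appl. Algebra \textbf{138} (1999), pp. 59--82.

\bibitem[T2]{T2} M. Takeuchi, \emph{Survey of braided Hopf algebras}, Contemp. Math. \textbf{267} (2000), pp. 301--324.

\bibitem[V]{V} C. Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B \textbf{206} (1988), pp. 421--426.

\end{thebibliography}
\end{document}
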